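\documentclass[preprint,3p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}_2}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mF}{\mathcal{F}_{\mathbb{R}^3}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bw}{{\boldsymbol{\omega}}}
\newcommand{\quot}{\mathbb{R}^3\rtimes S^2}
\newcommand{\lam}{\lambda^{l,m}_r}
\newcommand{\sumlm}{\sum_{l=0}^{\infty}\sum_{m=-l}^{l}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A Short Proof of the Exact Formulas for the (Convection-)Diffusion Kernels on SE(3)}
\author{Claude}
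\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider hypo-elliptic diffusion and convection-diffusion on the space $\quot$ of positions and orientations. Portegies and Duits expressed the heat kernel of the first and the resolvent kernel of the second as series of (generalized) spheroidal wave functions. We give a short, self-contained proof of both of their main theorems. After a spatial Fourier transform, each generator is a bounded perturbation of the spherical Laplacian. For diffusion, the spectral theorem and an elementary lower bound on the eigenvalues suffice. For convection-diffusion, a single estimate on spectral projections counts the eigenvalues, shows that collisions between them are isolated, and proves convergence of the expansion. We also correct the pairing of the eigenfunctions and the mode of convergence in the second theorem, which cannot hold as printed.
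\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}
Diffusion and convection-diffusion of positions and orientations model the enhancement and the completion of curves in images. The planar completion problem goes back to Mumford \cite{Mumford}, and Duits and van Almsick \cite{DvA} solved it with Mathieu functions. The three-dimensional problems were solved by Portegies and Duits \cite{PD}. Their paper has two main theorems, one for diffusion \cite[Thm.~2.3]{PD} and one for convection-diffusion \cite[Thm.~3.4]{PD}.

The proofs in \cite{PD} separate variables and then analyze the resulting ordinary differential equations. The first theorem rests on singular Sturm--Liouville theory. The second concerns a non-self-adjoint operator. It combines a completeness theorem of Kato, a basis result of Makin, an analytic characteristic function due to Meixner and Sch\"afke, and a continuation argument in the frequency.

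Duits, Bekkers and Mashtakov \cite{DBM} later rederived the diffusion kernel from the irreducible representations of SE(3). Kurzthaler, Leitmann and Franosch \cite{KLF} use the corresponding eigenfunction series for active Brownian particles. Completeness for non-self-adjoint perturbations has a large general theory, see \cite{Schwartz} and \cite[Ch.~V]{Kato}. It was applied to spheroidal operators by Finster and Schmid \cite{FS}, and recently to complex $L^p$-potentials on spheres by Mityagin and Siegl \cite{MS}. Our purpose is to prove the two theorems directly, without these results.

\subsection{The Equations and Their Kernels}
Fix $D_{33},D_{44},\alpha>0$. On $\quot$, that is, on $\R^3\times S^2$ with measure $\rmd\by\,\rmd\sigma(\bn)$, consider
\[
Q_1=D_{33}(\bn\cdot\nabla_{\R^3})^2+D_{44}\Delta_{S^2},\qquad
Q_2=-\bn\cdot\nabla_{\R^3}+D_{44}\Delta_{S^2}.
\]
For $U\in\LL(\quot)$ we solve
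\begin{equation}\label{eq:pde}
\partial_tW=Q_1W,\quad W|_{t=0}=U,\qquad\text{and}\qquad (\alpha-Q_2)P_\alpha=\alpha U.
\end{equation}
The transform $\hat U(\bw,\bn)=\mF U(\bw,\bn)=\int U(\by,\bn)e^{-i\bw\cdot\by}\rmd\by$ turns $Q_1$ and $Q_2$ into the operators
\[
\mB^1_\bw=D_{44}\Delta_{S^2}-D_{33}(\bw\cdot\bn)^2,\qquad
\mB^2_\bw=D_{44}\Delta_{S^2}-i\,\bw\cdot\bn
\]
on $\LL(S^2)$, whose domain is the Sobolev space $\mathbb{H}_2(S^2)\subset C(S^2)$. So the solutions of \eqref{eq:pde} are given, for each $\bw$, by $\hat W=e^{t\mB^1_\bw}\hat U$ and $\hat P_\alpha=\alpha(\alpha-\mB^2_\bw)^{-1}\hat U$.

Let $\bR_{\bn}$ be any rotation that takes $\be_z$ to $\bn$. For a kernel $K$ that is invariant under simultaneous rotation of $\by$ and $\bn$ about $\be_z$, put
\begin{equation}\label{eq:conv}
(K*U)(\by,\bn)=\int_{S^2}\int_{\R^3}K\big(\bR_{\bn'}^T(\by-\by'),\bR_{\bn'}^T\bn\big)\,U(\by',\bn')\,\rmd\by'\,\rmd\sigma(\bn').
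\end{equation}
By Cauchy--Schwarz and this invariance, $\|K*U\|_\infty\le\|K\|_2\|U\|_2$. If we only know that $\|\hat K(\bw,\cdot)\|_{\LL(S^2)}$ grows polynomially, we read \eqref{eq:conv} distributionally for test functions $U$ and extend it to $\LL$ by continuity. For integrable $K$ this agrees with the ordinary integral.

Call a family $g_\bw(\bn,\bn')$ \emph{covariant} if $g_{\bR\bw}(\bR\bn,\bR\bn')=g_\bw(\bn,\bn')$ for all $\bR\in SO(3)$. If $\hat K(\bw,\bn)=g_\bw(\bn,\be_z)$ for such a family, then $K$ is invariant and $\hat K(\bR_{\bn'}^T\bw,\bR_{\bn'}^T\bn)=g_\bw(\bn,\bn')$. The convolution theorem in $\by$ therefore gives
\begin{equation}\label{eq:cov}
\widehat{K*U}(\bw,\bn)=\int_{S^2}g_\bw(\bn,\bn')\,\hat U(\bw,\bn')\,\rmd\sigma(\bn').
\end{equation}

\subsection{Bounded Perturbations of the Spherical Laplacian}\label{se:sphere}
As in \cite{PD}, let $r=\|\bw\|$ and let $(\beta,\gamma)$ be spherical coordinates with pole $\bw/r$ (any pole if $r=0$). Put $x=\cos\beta$ and $A=-\Delta_{S^2}$. Then $\mB^j_\bw=-D_{44}T$ with $T=A+v(x)$, where
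\[
v=\rho^2x^2,\quad\rho=r\sqrt{D_{33}/D_{44}}\quad(j=1),\qquad\qquad
v=i\rho x,\quad\rho=r/D_{44}\quad(j=2).
\]
Let $d(z)$ be the distance from $z\in\mathbb{C}$ to the spectrum $\{l(l+1):l\ge0\}$ of $A$, and let $b=\max|v|$. For $d(z)>b$ the Neumann series shows that $z-T$ has a compact inverse, with
\begin{equation}\label{eq:neumann}
\big\|(z-T)^{-1}-(z-A)^{-1}\big\|\le\frac{b}{d(z)\,(d(z)-b)}.
\end{equation}
So the spectrum of $T$ consists of isolated eigenvalues $\mu$ of finite multiplicity, and all of them satisfy $d(\mu)\le b$.

Put $C_m(\gamma)=e^{im\gamma}/\sqrt{2\pi}$ and $H_m=\{y(x)C_m(\gamma):y\in\LL([-1,1])\}$. The space $\LL(S^2)$ is the orthogonal sum of the $H_m$, $m\in\mathbb{Z}$, and both $A$ and $T$ respect this decomposition. In $H_m$ the eigenvalues of $A$ are $l(l+1)$, $l\ge|m|$, each occurring once. The equation $Tf=\mu f$ for $f=yC_m$ reads
\begin{equation}\label{eq:ode}
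\big((1-x^2)y'\big)'+\Big(\mu-v(x)-\frac{m^2}{1-x^2}\Big)y=0.
\end{equation}
Eigenfunctions are continuous, so $y$ is bounded. Conversely, the Frobenius exponents at $x=\pm1$ are $\pm|m|/2$, with a logarithmic second solution if $m=0$. Hence a bounded solution is unique up to a factor and equals $(1-x^2)^{|m|/2}$ times an analytic function, which makes $yC_m$ smooth on $S^2$.

Thus the eigenfunctions in $H_m$ correspond exactly to the bounded solutions of \eqref{eq:ode}. These are by definition the \emph{spheroidal wave functions} if $j=1$ and the \emph{generalized spheroidal wave functions} if $j=2$. The Legendre series for them in \cite[Apps.~A, B]{PD} are their expansions in the spherical harmonics of $H_m$.

\subsection{Contributions of the Paper}
Theorems~\ref{th:CE} and~\ref{th:CC} below are the two main theorems of \cite{PD}. For the first, compactness on the sphere replaces Sturm--Liouville theory, an option also noted in \cite[Sec.~2]{FS}. A few more lines give absolute convergence of the Fourier integrals.

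For the second, the four ingredients listed above are all replaced by Lemma~\ref{le:key}, which treats every $m$ at once. Its method, the comparison of resolvents along contours through spectral gaps, is classical and underlies \cite{Kato,FS,MS}. So is the use of a discriminant to locate colliding eigenvalues, see \cite[Ch.~II]{Kato}, and \cite{AF} for the present operator. The simplification is that on the lines $\re z=k^2$ the comparison reduces to one elementary integral, and that this one bound yields all the spectral information needed.

Two details of \cite[Thm.~3.4]{PD} are false as printed. We prove the corrected statement and explain the changes in Remark~\ref{re:corr}.

\subsection{Outline of the Paper}
Section~\ref{se:CE} treats diffusion and Section~\ref{se:CC} treats convection-diffusion. The two are independent. We conclude in Section~\ref{se:concl}. \ref{ap:eig} contains two supplements on the eigenvalues that the main proofs do not use.

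\section{The Exact Solution for Hypo-Elliptic Diffusion on $\quot$}\label{se:CE}

\subsection{The Spheroidal Eigenvalues}
Here $T=A+\rho^2x^2$ is self-adjoint and nonnegative, with compact resolvent. By the spectral theorem, each $H_m$ has an orthonormal basis of eigenfunctions. By Section~\ref{se:sphere}, the eigenvalues in $H_m$ are simple, and the eigenfunctions are $S_\rho^{l,m}(x)C_m(\gamma)$ with $S_\rho^{l,m}$ the normalized spheroidal wave functions. We index them by $l\ge|m|$, in increasing order of the eigenvalues $\mu_{l,m}$.

\begin{lemma}\label{le:lower}
We have $\mu_{l,m}\ge\max\{l(l+1),\ \rho-\tfrac94\}$.
\end{lemma}
\begin{proof}
The first bound is the min-max principle in $H_m$, since $T\ge A$. For the second we complete a square, as in the usual proof of the uncertainty principle. On the sphere, $|\nabla x|^2=1-x^2$ and $\operatorname{div}(x\nabla x)=1-3x^2$. Integration by parts gives
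\[
(Tf,f)=\int_{S^2}|\nabla f+\rho xf\,\nabla x|^2\,\rmd\sigma+\int_{S^2}\Big(\big(\rho x^2-\tfrac32\big)^2+\rho-\tfrac94\Big)|f|^2\,\rmd\sigma\ \ge\ \big(\rho-\tfrac94\big)\|f\|^2.\qedhere
\]
\end{proof}

\subsection{Main Theorem}
\begin{theorem}\label{th:CE}
The functions $\Phi^\bw_{l,m}=S^{l,m}_\rho(\cos\beta)\,C_m(\gamma)$, $|m|\le l$, form an orthonormal basis of $\LL(S^2)$. They are eigenfunctions of $\mB^1_\bw$ with eigenvalues $\lam=-D_{44}\mu_{l,m}$. For $t>0$, the diffusion equation in \eqref{eq:pde} is solved by $W(\cdot,t)=K^1_t*U$, where
\[
K^1_t(\by,\bn)=\mF^{-1}\Big(\bw\mapsto\sumlm\overline{\Phi^\bw_{l,m}(\be_z)}\,\Phi^\bw_{l,m}(\bn)\,e^{\lam t}\Big)(\by).
\]
The series converges in $\LL(\quot)$. After termwise inversion it also converges absolutely and uniformly.
\end{theorem}
\begin{proof}
The statement on eigenfunctions was shown above. Let $\hat K_{l,m}(\bw,\bn)$ be the term of the series with index $(l,m)$. For $\bu\in S^2$ we have $|\Phi^{r\bu}_{l,m}(\bn)|^2=|S^{l,m}_\rho(\bu\cdot\bn)|^2/2\pi$. This is symmetric in $\bu$ and $\bn$, so its integral over $\bu$ equals $1$. Polar coordinates in $\bw$, and Cauchy--Schwarz for the second formula, give
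\[
\|\hat K_{l,m}\|_2^2=\int_0^\infty e^{2\lam t}r^2\,\rmd r,\qquad
\int_{\R^3}|\hat K_{l,m}(\bw,\bn)|\,\rmd\bw\le\int_0^\infty e^{\lam t}r^2\,\rmd r .
\]
Both right-hand sides are summable over $(l,m)$ by Lemma~\ref{le:lower}. Since the terms are mutually orthogonal, both convergence claims follow.

The family $e^{\lam t}\Phi^\bw_{l,m}(\bn)\overline{\Phi^\bw_{l,m}(\bn')}$ depends only on $r,\beta,\beta'$ and $\gamma-\gamma'$, so it is covariant. By \eqref{eq:cov},
\[
\widehat{K_{l,m}*U}(\bw,\cdot)=e^{\lam t}\,\big(\hat U(\bw,\cdot),\Phi^\bw_{l,m}\big)\,\Phi^\bw_{l,m}.
\]
The sum of the right-hand sides converges in $\LL(\quot)$ to $e^{t\mB^1_\bw}\hat U=\hat W$. The sum of the $K_{l,m}*U$ converges uniformly to $K^1_t*U$. Hence $W=K^1_t*U$.
\end{proof}

\section{The Exact Solution for Convection-Diffusion on $\quot$}\label{se:CC}

\subsection{An Estimate on Spectral Projections}
Now $T=A+i\rho x$, and for the moment we allow complex $\rho$. For an integer $k\ge1$, let $\Pi_k$ be the orthogonal projection onto the spherical harmonics of degree $l<k$. The eigenvalues of $A$ nearest to $k^2$ are $k^2-k$ and $k^2+k$, so
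\begin{equation}\label{eq:dist}
d(k^2+is)^2=k^2+s^2,\qquad s\in\R.
\end{equation}
Let $|\rho|<k/2$ and $N\ge k$, and let $\Gamma$ be the boundary of the rectangle $-N\le\re z\le k^2$, $|\im z|\le N$. On $\Gamma$ we have $d(z)\ge k>2|\rho|$, so we can define
\[
E_k=E_k(\rho)=\frac1{2\pi i}\oint_\Gamma(z-T)^{-1}\,\rmd z .
\]
This is the Riesz projection \cite[Thm.~III.6.17]{Kato}: it commutes with $T$, and its range is the sum of the generalized eigenspaces for the eigenvalues inside $\Gamma$. These are all the eigenvalues with real part below $k^2$, so $E_k$ does not depend on $N$. It preserves each $H_m$, it is holomorphic in $\rho$, and $E_k(0)=\Pi_k$.

\begin{lemma}\label{le:key}
If $|\rho|<k/2$, then $\|E_k-\Pi_k\|\le|\rho|/k<\tfrac12$.
\end{lemma}
\begin{proof}
By \eqref{eq:neumann}, the resolvents of $T$ and $A$ differ on $\Gamma$ by at most $2|\rho|/d(z)^2$ in norm. The top, bottom and left sides have total length $\mathcal{O}(N)$, and $d(z)\ge N$ there. So their contribution vanishes as $N\to\infty$. On the right side we use \eqref{eq:dist} and obtain
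\[
\|E_k-\Pi_k\|\le\frac1{2\pi}\int_{-\infty}^{\infty}\frac{2|\rho|\,\rmd s}{k^2+s^2}=\frac{|\rho|}{k}.\qedhere
\]
\end{proof}

\subsection{The Generalized Spheroidal Eigenvalues}
For $\rho\ge0$, list the eigenvalues of $T$ in $H_m$, with algebraic multiplicity, as $\mu_{l,m}$ with $l=|m|,|m|+1,\dots$. We order them by increasing real part and break ties by the imaginary part. Let $Z$ be the set of $\rho\ge0$ for which one of these lists contains a repetition. Its points are called $\rho^m_n$ in \cite{PD}.

\begin{lemma}\label{le:eig}
Let $\rho\ge0$.
\begin{enumerate}
\item If $k>2\rho$, then $\re\mu_{l,m}<k^2$ exactly when $l<k$.
\item If $2\rho<\max\{l,1\}$, then $|\mu_{l,m}-l(l+1)|\le\rho$.
\item The set $Z$ has finitely many points in each bounded interval.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By Lemma~\ref{le:key}, each of $E_k$ and $\Pi_k$ is injective on the range of the other. So the maps
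\begin{equation}\label{eq:iso}
E_k:\Pi_kH_m\to E_kH_m\qquad\text{and}\qquad\Pi_k:E_kH_m\to\Pi_kH_m
\end{equation}
are bijections, also for complex $|\rho|<k/2$. Hence $\dim E_kH_m=\max\{k-|m|,0\}$, which is the claim.

2. By part 1, $\re\mu_{l,m}<(l+1)^2$, and $\re\mu_{l,m}\ge l^2$ if $l\ge1$. Also $d(\mu_{l,m})\le\rho$. The only eigenvalue of $A$ within distance $\rho$ of this region is $l(l+1)$.

3. Fix an interval $[0,\rho_0]$ and $k>2\rho_0$. By part 1, an eigenvalue $\mu_{l,m}$ with $l\ge k$ is the only member of its list in the strip $l^2\le\re z<(l+1)^2$. So repetitions can occur only for $|m|\le l<k$. By \eqref{eq:iso}, these $\mu_{l,m}$ are the eigenvalues of the matrix
\begin{equation}\label{eq:matrix}
M_m(\rho)=(\Pi_kE_k)^{-1}\,\Pi_kTE_k
\end{equation}
on the fixed finite-dimensional space $\Pi_kH_m$. Since $\Pi_kT=A\Pi_k+i\rho\,\Pi_kx$ is bounded and affine in $\rho$, this matrix is holomorphic for $|\rho|<k/2$. So is the discriminant of its characteristic polynomial. At $\rho=0$ the eigenvalues are the distinct numbers $l(l+1)$. The discriminant is therefore not identically zero, and it has finitely many zeros in $[0,\rho_0]$.
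\end{proof}

Let $GS^{l,m}_\rho$ be a nonzero bounded solution of \eqref{eq:ode} with $\mu=\mu_{l,m}$. That equation involves only $m^2$, so $\mu_{l,-m}=\mu_{l,m}$, and we take $GS_\rho^{l,-m}=GS_\rho^{l,m}$.

\subsection{Main Theorem}
We use the bilinear pairing $\langle f,h\rangle=\int_{S^2}fh\,\rmd\sigma$. The operator $T$ is symmetric for it, and hence so are its resolvent and $E_k$.

\begin{theorem}\label{th:CC}
Let $\rho=\|\bw\|/D_{44}$ and $\Psi^\bw_{l,m}=GS^{l,m}_\rho(\cos\beta)\,C_m(\gamma)$ for $|m|\le l$.
\begin{enumerate}
\item The $\Psi^\bw_{l,m}$ are eigenfunctions of $\mB^2_\bw$ and span its eigenspaces. Their eigenvalues $\lam=-D_{44}\mu_{l,m}$ satisfy $\lam=-D_{44}l(l+1)+\mathcal{O}(r)$, uniformly in $l$ and $m$ on bounded ranges of $r$.

\item If $\rho\notin Z$, and so for almost every $\bw$, the eigenvalues with the same $m$ are distinct and the eigenfunctions form a complete bi-orthogonal system. More precisely,
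\[
\langle\Psi^\bw_{l,m},\Psi^\bw_{l',-m'}\rangle=\delta_{ll'}\delta_{mm'}N_{l,m},\qquad N_{l,m}=\int_{-1}^1GS^{l,m}_\rho(x)^2\,\rmd x\neq0,
\]
and every $f\in\LL(S^2)$ has the norm-convergent expansion
\begin{equation}\label{eq:expansion}
f=\sumlm\frac{\langle f,\Psi^\bw_{l,-m}\rangle}{N_{l,m}}\,\Psi^\bw_{l,m}.
\end{equation}

\item The resolvent equation in \eqref{eq:pde} is solved by $P_\alpha=R^2_\alpha*U$, where
\begin{equation}\label{eq:R}
R^2_\alpha(\by,\bn)=\mF^{-1}\Big(\bw\mapsto\sumlm\frac{\alpha}{\alpha-\lam}\,\frac{\Psi^\bw_{l,-m}(\be_z)\,\Psi^\bw_{l,m}(\bn)}{N_{l,m}}\Big)(\by).
\end{equation}
The series converges in $\LL(S^2)$ whenever $\rho\notin Z$, and in $\LL(B\times S^2)$ for every ball $B$ of frequencies.

\item Let $R^2_{\alpha,k}$ be the kernel \eqref{eq:R} truncated to $l<k$ and $\rho<k/2$. Then $R^2_{\alpha,k}*U\to P_\alpha$ in $\LL(\quot)$ for every $U\in\LL(\quot)$.
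\end{enumerate}
\end{theorem}

\begin{proof}
We omit the superscript $\bw$.

1. The eigenfunctions were identified in Section~\ref{se:sphere}. The error term is at most $r$ in the range of Lemma~\ref{le:eig}(2). Outside that range, $\rho\ge\frac12$ and $l\le2\rho$. For bounded $r$, both $l$ and $\mu_{l,m}$ are then bounded, by Lemma~\ref{le:eig}(1) and $d(\mu_{l,m})\le\rho$, so the error is again $\mathcal{O}(r)$.

2. Since $\Pi_kf\to f$, Lemma~\ref{le:key} gives
\begin{equation}\label{eq:strong}
E_kf\to f\quad\text{as }k\to\infty,\qquad\|E_k\|\le\tfrac32\quad\text{for }k>2\rho.
\end{equation}
For $\rho\notin Z$, the range of $E_k$ is spanned by the $\Psi_{l,m}$ with $l<k$. So the $\Psi_{l,m}$ span a dense subspace. The pairing $\langle\Psi_{l,m},\Psi_{l',-m'}\rangle$ vanishes for $m\ne m'$ by integration over $\gamma$. For $m=m'$ and $l\neq l'$ it vanishes because $T$ is symmetric and the eigenvalues differ. If $N_{l,m}$ were zero, then $\langle\cdot,\Psi_{l,-m}\rangle$ would vanish on a dense subspace, which is impossible. Finally, $\langle E_kf,\Psi_{l,-m}\rangle=\langle f,\Psi_{l,-m}\rangle$ for $l<k$. So $E_kf$ is the partial sum of \eqref{eq:expansion} over $l<k$, and \eqref{eq:strong} proves convergence.

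3. We have $\re\,((\alpha-\mB^2_\bw)f,f)\ge\alpha\|f\|^2$, and the spectrum of $\mB^2_\bw$ consists of eigenvalues. Hence $G=\alpha(\alpha-\mB^2_\bw)^{-1}$ exists and $\|G\|\le1$. From $D_{44}AGf=\alpha f-(\alpha+irx)Gf$ and the embedding $\mathbb{H}_2(S^2)\subset C(S^2)$, we get $\sup|Gf|\le C(1+r)\|f\|$. So for each $\bn'$ there is a unique $g_\bw(\cdot,\bn')\in\LL(S^2)$ with
\begin{equation}\label{eq:g}
\langle g_\bw(\cdot,\bn'),f\rangle=(Gf)(\bn')\quad\text{for all }f,\qquad\|g_\bw(\cdot,\bn')\|\le C(1+r).
\end{equation}
Since $G$ is symmetric, $g_\bw$ is its integral kernel. Since rotation by $\bR$ conjugates $\mB^2_\bw$ to $\mB^2_{\bR\bw}$, uniqueness shows that $g_\bw$ is covariant. By \eqref{eq:cov}, the kernel defined by $\hat R^2_\alpha(\bw,\cdot)=g_\bw(\cdot,\be_z)$ satisfies $R^2_\alpha*U=P_\alpha$.

Now apply \eqref{eq:expansion} to $g_\bw(\cdot,\be_z)$. By \eqref{eq:g},
\[
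\langle g_\bw(\cdot,\be_z),\Psi_{l,-m}\rangle=(G\Psi_{l,-m})(\be_z)=\frac{\alpha}{\alpha-\lam}\,\Psi_{l,-m}(\be_z),
\]
which gives \eqref{eq:R}. On a ball $B$ and for large $k$, the partial sums are $E_kg_\bw(\cdot,\be_z)$. So \eqref{eq:strong}, \eqref{eq:g} and dominated convergence give convergence in $\LL(B\times S^2)$.

4. The truncated kernel comes from the covariant family $1_{\rho<k/2}\,E_kg_\bw(\cdot,\bn')$. By \eqref{eq:cov}, the Fourier transform of $R^2_{\alpha,k}*U$ is $1_{\rho<k/2}\,E_k\hat P_\alpha(\bw,\cdot)$. It tends to $\hat P_\alpha$ in $\LL$, by \eqref{eq:strong} and dominated convergence.
\end{proof}

\begin{remark}\label{re:corr}
Theorem~\ref{th:CC} corrects \cite[Thm.~3.4]{PD} in two places.
\begin{itemize}
\item The formula printed there has the numerator $\overline{\Psi_{l,m}(\be_z)\Psi_{l,m}(\bn)}$ and the denominator $\int_{S^2}\Psi_{l,m}^2\,\rmd\sigma$. This denominator is zero for $m\ne0$. One must pair $m$ with $-m$ and omit the conjugation, as in \eqref{eq:R}. The same pairing appears in \cite[Eq.~(11)]{KLF}.
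\item The kernel series is said there to converge in $\LL(\quot)$, but $R^2_\alpha$ does not belong to that space. Indeed, $(\alpha-\mB^2_\bw)1=\alpha+irx$, so \eqref{eq:g} gives $\langle\hat R^2_\alpha(\bw,\cdot),\alpha+irx\rangle=\alpha$. Hence
\[
\|\hat R^2_\alpha(\bw,\cdot)\|^2\ge\frac{\alpha^2}{4\pi(\alpha^2+r^2)},
\]
which is not integrable over $\R^3$. The $\LL$-convergence holds locally in frequency for the kernel (part~3) and globally for the solution (part~4).
\end{itemize}
The distinctness of the eigenvalues refers to fixed $m$, as in \cite[Lemma~3.2]{PD}, since always $\lam=\lambda_r^{l,-m}$. \ref{ap:eig} shows that for almost every $\bw$ there are no other coincidences, and that the $\mathcal{O}(r)$ term is also valid as $r\to\infty$.
\end{remark}

\section{Conclusion}\label{se:concl}
We have derived both kernel formulas of \cite{PD} by treating the transformed generators as bounded perturbations of the spherical Laplacian. The differential equation \eqref{eq:ode} served only to identify the eigenfunctions. In the non-self-adjoint case, the bound $\|E_k-\Pi_k\|\le|\rho|/k$ gave the number of eigenvalues, the discreteness of the exceptional set and the convergence of the series. Its proof uses only the size of the potential, so it applies equally to a generator that contains both the convection term and spatial diffusion.

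\appendix
\section{Two Supplements on the Eigenvalues}\label{ap:eig}
The last two sentences of \cite[Thm.~3.4]{PD} admit stronger readings than those argued there. For completeness we treat two of them. Throughout, $T=A+i\rho x$.

\paragraph{Different orders}
\emph{Outside a countable set of $\rho$, the equality $\mu_{l,m}=\mu_{l',m'}$ forces $l=l'$ and $|m|=|m'|$.}

In the normalized spherical harmonics of $H_m$, multiplication by $x$ is tridiagonal with zero diagonal. The entry linking degrees $l-1$ and $l$ has square $c_l^2=(l^2-m^2)/(4l^2-1)$. For $l\ge1$, second-order perturbation of a simple eigenvalue gives
\[
\mu_{l,m}=l(l+1)+\rho^2\Big(\frac{c_{l+1}^2}{2l+2}-\frac{c_l^2}{2l}\Big)+\mathcal{O}(\rho^3).
\]
The bracket is strictly increasing in $m^2$. So for each $k$, the matrix $\bigoplus_{0\le m<k}M_m(\rho)$ built from \eqref{eq:matrix} has distinct eigenvalues for small $\rho>0$. Its discriminant therefore has countably many zeros in $|\rho|<k/2$. Taking the union over $k$ proves the claim.

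\paragraph{Large frequencies}
\emph{For each $l$ there is a constant $C_l$ such that $|\lam+D_{44}l(l+1)|\le C_l\,r$ for all $r\ge0$.}

We use two facts about a trace-class operator with eigenvalues $\nu_j$ and singular values $s_j$ \cite[Chs.~1, 3]{Simon}. Its trace is $\sum\nu_j$ (Lidskii), and $\sum|\nu_j|^p\le\sum s_j^p$ for $p>0$ (Weyl).

By Theorem~\ref{th:CC}(1) we may assume $a:=3\rho\ge36(l+1)^2$. On $H_m$ we have $(T+a)^{-1}=(A+a)^{-1}(I+X)$ with $\|X\|\le\frac12$. The eigenvalues $\nu_j=(\mu_{j,m}+a)^{-1}$ therefore satisfy
\[
\sum_j|\nu_j|\ge\tfrac12\tr(A+a)^{-1}\ge\tfrac{\pi}{8}\,a^{-1/2},\qquad
\sum_j|\nu_j|^{3/4}\le C\sum_{j\ge0}\big(j(j+1)+a\big)^{-3/4}\le C'a^{-1/4}.
\]
Since $\re\mu_{j,m}\ge0$, the indices $j<l$ contribute at most $l/a\le\frac16a^{-1/2}$ to the first sum. The others contribute at most $C'a^{-1/4}(\re\mu_{l,m}+a)^{-1/4}$. As $\frac\pi8>\frac16$, it follows that $\re\mu_{l,m}\le C''a$. Together with $|\im\mu_{l,m}|\le\rho$ and $l(l+1)\le\rho$, this proves the claim.

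\end{document}
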